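\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.5cm,bottom=2.5cm,right=2cm,left=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathsf E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} #2\smallskip\par}
\title{Nonlinear string stability and macroscopic limit of car-following models with inertia and delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study long lines of vehicles with inertia, reaction delays and differences between drivers. We prove that the classical linear criterion for string stability, in its strict form, implies nonlinear stability under small bounded perturbations, uniformly in time and in the number of vehicles. In the same regime we bound the total variation of the speeds and derive the Lighthill-Whitham-Richards equation, including after shocks have formed. No comparison principle is assumed. For the models of Bando and of Newell, the range of parameters is optimal.
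\end{abstract}

\section{Introduction and statement of the results}

\subsection{Car-following models}

Let $x_n(t)$ be the position of the $n$-th vehicle of a line, $v_n=\dot x_n$ its speed, and $s_n=x_{n-1}-x_n$ its distance to the vehicle ahead. Two standard laws are the optimal velocity model of Bando et al.\ \cite{Bando} and the delayed model of Newell \cite{Newell}:
\begin{equation}\label{examples}
(\mathrm{OV})\quad \dot v_n=a\,(V(s_n)-v_n),\qquad\qquad (\mathrm{N})\quad v_n(t)=V(s_n(t-\tau)).
\end{equation}
Here $a,\tau>0$ and $V'>0$. Both have uniform flows, in which all vehicles move at the same speed $\bar v$. Such a flow is \emph{string stable} if small disturbances stay small however long the line is.

We work with a general law. For delays $0=\tau_{n,0}\le\dots\le\tau_{n,i_0}\le\tau$, write $[f](t)=(f(t-\tau_{n,i}))_{0\le i\le i_0}$. The vehicle $n\ge1$ has a state $z_n\in\R^d$, with first component $s_n$, and for $t\ge0$
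\begin{equation}\label{main}
\dot z_n=F_n([z_n],[v_{n-1}]),\qquad v_n=H_n([z_n]).
\end{equation}
The first component of $F_n$ is $v_{n-1}-H_n([z_n])$, so that $\dot s_n=v_{n-1}-v_n$. The data are the speed $v_0$ of the leader on $[-\tau,\infty)$ and the histories of $z_n,v_n$ on $[-\tau,0]$. They are bounded and measurable.

Let $z_n=\bar z_n$, $v_n=\bar v$ be a constant solution. We make three assumptions, with constants independent of $n$.
\begin{itemize}
\item[(H1)] The spacings $\bar s_n$ lie between two positive constants. The maps $F_n,H_n$ are $C^2$, with bounded first and second derivatives, on a ball of fixed radius around the constant solution.
\item[(H2)] Each vehicle is stable behind a steady leader: the fundamental matrix of $\dot\zeta=D_1F_n\,[\zeta]$ is bounded by $Ce^{-3\theta t}$, for some $\theta\in(0,1]$.
\end{itemize}
The linearized response of $v_n$ to $v_{n-1}$ is then the convolution with a kernel $T_n$ of integral $1$. We write $\hat T(\xi)=\int e^{-i\xi t}T(t)\,dt$.
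\begin{itemize}
\item[(H3)] There is $\nu>0$ such that $|\hat T_n(\xi)|^2\le1-2\nu\,\xi^2/(1+\xi^2)$ for all $\xi\in\R$.
\end{itemize}
This is the strict form of the linear criterion of Chandler, Herman and Montroll \cite{CHM}. With $V'=V'(\bar s)$, the two examples give
\begin{equation}\label{symbols}
(\mathrm{OV})\quad|\hat T|^{-2}=1+\frac{a(a-2V')\xi^2+\xi^4}{(aV')^2},\qquad
(\mathrm N)\quad|\hat T|^{-2}=1+\frac{\xi^2-2V'\xi\sin(\tau\xi)}{V'^2}.
\end{equation}
Thus (H1)--(H3) hold for $a>2V'$ and for $\tau V'<1/2$ respectively. For a law $\dot v_n=f(s_n,v_n,v_{n-1}-v_n)$ with partial derivatives $f_1>0$, $f_2<0$, $f_3\ge0$, such as the intelligent driver model, they hold when $f_2^2-2f_2f_3-2f_1>0$.

\subsection{Previous results on the uniform flow}

The linear theory is well understood, see \cite{WW,OWS}. Two questions have accompanied it since \cite{CHM,Newell}. Does the linear criterion prevent small disturbances from growing in the nonlinear model? If so, is the large scale motion described by the equation of Lighthill, Whitham and Richards (LWR) \cite{LW,Richards}?

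For a fixed number of vehicles, stability follows by linearization, but in a neighborhood that depends on this number. Nonlinear criteria that are uniform in the length of the line, beginning with Swaroop and Hedrick \cite{SH}, rely on a bound for the gain from one vehicle to the next; see the survey \cite{Feng}. For (\ref{main}), the linear gain in $L^\infty$ is $\|T_n\|_{L^1}$. It exceeds $1$ as soon as $T_n$ changes sign. This happens when $a<4V'$ for (OV) and when $\tau V'>1/e$ for (N).

Derivations of LWR meet the same obstacle. The first order model without delay is monotone. Its limit was obtained by Di Francesco and Rosini \cite{DR}, and by Cardaliaguet and Forcadel \cite{CF} for random drivers. Forcadel and Salazar \cite{FS} treated (OV) when $a\ge4\|V'\|_\infty$, and Firozaly \cite{Fir} treated (N) for small delay, in both cases through a comparison principle. These works allow large data. To our knowledge, neither question had been answered, even for small data, in the linearly stable ranges
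\[
2V'<a<4V'\qquad\text{and}\qquad 1/e<\tau V'<1/2.
\]

Our starting point is the work of Ghoul, Masmoudi and Pacherie \cite{GMP} on the Aw-Rascle-Zhang equations. They estimate the Duhamel formula point by point against a positive majorant, obtained by convolving the modulus of the data with a Gaussian. This Gaussian is chosen wider than the linear kernel, which leaves room for the nonlinear terms. The argument closes because integrable perturbations decay. Bounded perturbations need not decay, and here they can form fronts that persist forever. For other recent approaches to bounded perturbations, in partial differential equations, see \cite{Baerlin,RW}.

\subsection{The linear problem}

We call a real kernel $T$, supported in $[0,\infty)$, \emph{admissible} if
\begin{equation}\label{adm}
|T(t)|\le C_0e^{-\theta t},\qquad\int T=1,\qquad|\hat T(\xi)|^2\le1-\nu\frac{\xi^2}{1+\xi^2}.
\end{equation}
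A long product of such kernels is positive up to an exponentially small error.

\begin{proposition}\label{kernel}
There are $\gamma,C,\ell_*>0$, depending only on $C_0,\theta,\nu$, with the following property. If $\Pi$ is the convolution of $\ell\ge\ell_*$ admissible kernels, there is a probability density $\Gamma$ supported in $[-C\ell,C\ell]$ such that, for $|\sigma|\le1$,
\[
\int_\R\Big(|\Pi(u)-\Gamma(u)|+\big(\Gamma(u+\sigma)-2\Gamma(u)\big)_+\Big)e^{\gamma|u|}\,du\le Ce^{-\gamma\ell}.
\]
\end{proposition}

The proof uses Cram\'er's tilting method and a local limit theorem. For signed kernels, estimates of this type go back to Thom\'ee \cite{Thomee}; see also \cite{RSC}.

\subsection{The nonlinear stability in $L^\infty$ and in $BV$}

We measure the data by
\[
\eps:=\sup_{t\ge-\tau}|v_0(t)-\bar v|+\sup_{n\ge1}\ \sup_{-\tau\le t\le0}\big(|z_n(t)-\bar z_n|+|v_n(t)-\bar v|\big).
\]

\begin{theorem}\label{thmA}
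Assume (H1)--(H3). There are $\eps_0,K>0$ such that, if $\eps\le\eps_0$, the solution of (\ref{main}) is global and
\begin{equation}\label{unif}
|z_n(t)-\bar z_n|+|v_n(t)-\bar v|\le K\eps\qquad\text{for all }n\text{ and all }t\ge0.
\end{equation}
The same holds for a line without leader, indexed by $\mathbb Z$ or by $\mathbb Z/N\mathbb Z$, with constants independent of $N$.
\end{theorem}

On a ring road this gives a basin of attraction whose size does not depend on the number of vehicles.

\begin{corollary}\label{ring}
Assume (H1)--(H3). There is $\eps_0>0$, independent of $N$, such that every solution indexed by $\mathbb Z/N\mathbb Z$ with $\eps\le\eps_0$ converges to a uniform flow as $t\to\infty$.
\end{corollary}

Next we bound the total amount of braking and accelerating. Suppose that $v_0$ and the histories are Lipschitz, with $v_n(0)=H_n([z_n](0))$, and set
\[
b_n:=\|\dot z_n\|_{L^\infty(-\tau,0)}+\|\dot v_n\|_{L^\infty(-\tau,0)}+|\dot z_n(0^+)|,\qquad
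\cV:=\int_{-\tau}^\infty|\dot v_0|+\sum_{n\ge1}b_n.
\]
For (OV) with $v_n(0)=V(s_n(0))$, we simply have $b_n=|v_n(0)-v_{n-1}(0)|$.

\begin{theorem}\label{thmB}
Assume (H1)--(H3). There are $\eps_0,C>0$ such that, if $\eps+\cV\le\eps_0$, then
\[
\sup_{n\ge1}\int_0^\infty\big(|\dot z_n|+|\dot v_n|\big)\,dt\le C\cV.
\]
\end{theorem}

In the two classical models, (H3) cannot be weakened.

\begin{proposition}\label{sharp}
For (OV), the conclusion of Theorem \ref{thmA} holds if and only if $a>2V'$. For (N), in the range $\tau V'<\pi/2$ where a single vehicle is stable, it holds if and only if $\tau V'<1/2$.
\end{proposition}

Some comments are in order.
\begin{itemize}
\item Theorem \ref{thmA} asks for no decay, regularity or slow variation of the data. Every vehicle may be perturbed, and the leader may keep changing speed forever.
\item The vehicles may all be different, and may come in any order.
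\item A group of boundedly many consecutive vehicles is again a system of the form (\ref{main}), whose kernel is the convolution of the individual kernels. It therefore suffices that (H3) hold for groups. This covers string unstable drivers stabilized by regularly spaced automated vehicles.
\item Our results concern small amplitudes only. Some such restriction is expected, since bifurcation studies find stop-and-go waves coexisting with a linearly stable uniform flow \cite{GSW,OWS}.
\end{itemize}

\subsection{The macroscopic limit}

For $w$ near $\bar v$, the vehicle $n$ has an equilibrium $Z_n(w)$ behind a leader of speed $w$. Its spacing $S_n(w)$ satisfies $c\le S_n'\le C$ (see section \ref{sone}). We assume that the limit
\begin{equation}\label{mean}
S(w):=\lim_{n\to\infty}\frac1n\sum_{k=1}^nS_k(w)
\end{equation}
exists for $w$ near $\bar v$. This holds for identical or periodic drivers, and almost surely for stationary ergodic ones. We extend $S$ to an increasing bi-Lipschitz function on $\R$, and consider
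\begin{equation}\label{HJ}
\partial_yX+S(\partial_tX)=0,\qquad y>0,\ t>0.
\end{equation}
This is the LWR equation for trajectories. For a viscosity solution, the spacing $s=-\partial_yX$ is an entropy solution of $\partial_ts+\partial_y(S^{-1}(s))=0$. The latter is the Lagrangian form of $\partial_t\rho+\partial_x(\rho\,S^{-1}(1/\rho))=0$, see \cite{Wagner}.

\begin{theorem}\label{thmC}
Assume (H1)--(H3) and (\ref{mean}). There is $\eps_0>0$ such that the following holds.

(i) Let $(x^N)_{N\ge1}$ be solutions whose data satisfy $\eps\le\eps_0$, and set $X^N(y,t)=N^{-1}x^N_{\lfloor Ny\rfloor}(Nt)$. If $X^N$ converges locally uniformly on $\{y=0\}\cup\{t=0\}$, then it converges locally uniformly on $[0,\infty)^2$. The limit is the Lipschitz viscosity solution of (\ref{HJ}) with the limiting boundary values.

(ii) Suppose that the vehicles are identical and that $\eps\le\eps_0$. Let $X$ be the viscosity solution with $X(0,t)=x_0(t)$ and with $X(\cdot,0)$ the piecewise affine interpolation of $x_n(0)$. Then
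\[
\sup_{t\ge0}|x_n(t)-X(n,t)|\le Cn^{2/3}.
\]
\end{theorem}

The amplitude does not tend to zero with $N$, so the limit is nonlinear and may contain shocks. We assume neither convexity of $S$ nor any bound on the total variation. We do not claim that the exponent $2/3$ is optimal.

\subsection{Plan of the proofs}

Section \ref{sone} describes the response of one vehicle and proves Proposition \ref{kernel}.

Section \ref{scone} contains the main argument. As in \cite{GMP}, we compare each Duhamel term with a positive profile that varies more slowly than the kernel. We do not prescribe this profile. We ask instead that a function $g$ increase by at most $\Psi(g)$ over a unit of time, where $\Psi$ is strictly concave. Its permitted logarithmic slope thus grows slightly as its height falls.

To propagate this property at a point where $g=G$, we apply the Duhamel formula over about $\log(1/G)$ vehicles. On this scale, both the nonlinear terms and the negative part of the kernel are smaller than $G$ by a power of $G$. The gap in Jensen's inequality for $\Psi$ absorbs them. A gradient bound that depends on the height is familiar from Hamilton's estimate for the heat equation \cite{Hamilton}, which is proved by the maximum principle. Here such a bound replaces that principle.

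We use this argument three times. In section \ref{sA}, $g$ is the distance from the speed to a constant. In section \ref{sB}, it is a weight for the acceleration, built from the modulus of the data. In section \ref{sC}, it is the distance from the trajectories to those of a uniform flow.

\section{The response of one vehicle and of a long line}\label{sone}

All constants are independent of $n$. For $f\ge0$ we write $\E f(t)=\int_0^\infty e^{-\theta u}f(t-u)\,du$.

\subsection{Linear equations with variable coefficients}

Fix $n$ and consider, with input $p$ and output $q$,
\begin{equation}\label{lin}
\dot\zeta=A(t)[\zeta]+B(t)[p],\qquad q=h(t)[\zeta].
\end{equation}
We say that $\mathsf c=(A,B,h)$ is \emph{allowed} if it is measurable, if it stays within $\delta$ of the derivative of $(F_n,H_n)$ at the constant solution, and if the first equation reads $\dot\zeta^1=p-q$. Derivatives of $(F_n,H_n)$ at nearby points are allowed, and so are their averages.

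\begin{lemma}\label{linlem}
For $\delta$ small and allowed coefficients, the following holds.

(i) A solution on $[t_1,t]$ satisfies
\[
|\zeta(t)|+|q(t)|\le Ce^{-\theta(t-t_1)}\sup_{[t_1-\tau,t_1]}(|\zeta|+|p|)+C\int_{t_1}^te^{-\theta(t-u)}|p(u)|\,du.
\]

(ii) For bounded $p$, the unique bounded solution on $\R$ has $q(t)=\cK p(t)=\int_{-\infty}^t\cK(t,u)p(u)\,du$, where $|\cK(t,u)|\le Ce^{-\theta(t-u)}$ and $\int\cK(t,u)\,dt=1$ for almost every $u$. For two allowed families,
\begin{equation}\label{Kdiff}
|\cK(t,u)-\cK'(t,u)|\le Ce^{-\theta(t-u)}\sup_{[u,t]}|\mathsf c-\mathsf c'|.
\end{equation}

(iii) For constant coefficients, $\cK(t,u)=T(t-u)$ with $T$ admissible. Moreover $\int e^{\theta t}|dT|\le C$ and $\int tT(t)\,dt\ge c>0$.
\end{lemma}

\begin{proof}
Let $\bar A$ and $\bar U$ be the coefficient and the fundamental matrix in (H2). The fundamental matrix of (\ref{lin}), set to zero for $t<u$, solves
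\[
U(t,u)=\bar U(t-u)+\int_u^t\bar U(t-u')\,(A(u')-\bar A)\,[U(\cdot,u)](u')\,du'.
\]
For small $\delta$ this is a contraction in the norm $\sup_te^{2\theta(t-u)}|U(t,u)|$. Hence $|U(t,u)|\le Ce^{-2\theta(t-u)}$. Variation of constants gives (i), and
\[
\cK(t,u)=\sum_{i,j}h_i(t)\,U(t-\tau_{n,i},u+\tau_{n,j})\,B_j(u+\tau_{n,j}).
\]
The same integral equation, written between two allowed families, gives (\ref{Kdiff}). For compactly supported $p$, integrating $\dot\zeta^1=p-q$ gives $\int q=\int p$. This proves (ii).

For constant coefficients, $U$ has one jump and its derivative is otherwise $O(e^{-2\theta t})$. This bounds $dT$. The function $|\hat T|^2-|\hat T_n|^2$ is even and vanishes at $0$. By (\ref{Kdiff}), it is $O(\delta)$ together with its second derivative. It is therefore $O(\delta\min(1,\xi^2))$, and (H3) gives (\ref{adm}).

Finally, $\operatorname{Re}(1-\int e^{-\lambda t}T)$ is bounded and harmonic for $\operatorname{Re}\lambda>0$, with boundary values at least $\frac\nu2\xi^2/(1+\xi^2)$. By the Poisson formula it is at least $c\lambda$ for small $\lambda>0$. Hence $\int tT\ge c$.
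\end{proof}

\subsection{The nonlinear response}

By (H2) and the implicit function theorem, there is an equilibrium $Z_n(w)$ for each constant input $w$ near $\bar v$. Its output is $w$. Let $T_n^w$ be the kernel of the linearization there. The kernel $Q_n^w$ of the map $p\mapsto\zeta^1$ has derivative $\delta_0-T_n^w$, where $\delta_0$ is the Dirac mass. Therefore
\begin{equation}\label{Q}
Q_n^w*\dot f=f-T_n^w*f\quad\text{for Lipschitz }f,\qquad S_n'(w)=\int Q_n^w=\int tT_n^w\in[c,C].
\end{equation}

The difference of two solutions of (\ref{main}) close to the equilibrium solves (\ref{lin}) with allowed coefficients. By Lemma \ref{linlem}(i) and continuation, there is $\delta_1>0$ such that inputs and histories within $\delta_1$ of the equilibrium give global solutions within $C\delta_1$. Sending the initial time to $-\infty$, each input $v$ on $\R$ with $|v-\bar v|\le\delta_1$ has a unique small solution $z$ on $\R$. We call it the \emph{response} to $v$, and denote its output by $\mathcal T_n(v)$.

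\begin{lemma}\label{quad}
For $|w-\bar v|\le\delta_1$, the response satisfies $|z-Z_n(w)|\le C\E|v-w|$ and
\[
\big|\mathcal T_n(v)-w-T_n^w*(v-w)\big|+\big|z^1-S_n(w)-Q_n^w*(v-w)\big|\le C\,\E(|v-w|^2).
\]
\end{lemma}

\begin{proof}
The first bound is Lemma \ref{linlem}(i). By Cauchy-Schwarz, $\zeta=z-Z_n(w)$ then satisfies $|[\zeta]|^2\le C\E(|v-w|^2)$. It solves the equation linearized at $Z_n(w)$ with a source $O(|[\zeta]|^2+|[v-w]|^2)$, and the output is linear up to $O(|[\zeta]|^2)$. We conclude by convolving the source with the fundamental matrix, which is $O(e^{-2\theta t})$.
\end{proof}

\subsection{Proof of Proposition \ref{kernel}}

\begin{proof}
Write $\Pi=T_1*\dots*T_\ell$ and $m_k(\lambda)=\int e^{\lambda u}T_k(u)\,du$. Choose $\lambda_0\in(0,1/2]$ small. For real $|\lambda|\le\lambda_0$, the kernels $e^{\lambda u}T_k(u)/m_k(\lambda)$ are admissible with constants $2C_0,\theta/2,\nu/2$, by the perturbation argument of Lemma \ref{linlem}(iii). Put $L=\sum_k\log m_k$. Expanding (\ref{adm}) at $\xi=0$ gives
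\[
L(0)=0,\qquad|L'|\le C\ell,\qquad c\ell\le L''\le C\ell.
\]

The convolution of the tilted kernels is $e^{\lambda u-L(\lambda)}\Pi(u)$. For $|\xi|\le\xi_0$ small, its Fourier transform equals $\exp(-iL'\xi-L''\xi^2/2+O(\ell|\xi|^3))$ and has modulus at most $e^{-c\ell\xi^2}$. On $|\xi|\ge\xi_0$, its $L^1$ norm is at most $Ce^{-c\ell}$, as we see by bounding two factors in $L^2$ and the others in $L^\infty$. Fourier inversion gives, uniformly in $u$, $\lambda$ and the kernels,
\begin{equation}\label{llt}
\Pi(u)=\frac{e^{L(\lambda)-\lambda u}}{\sqrt{2\pi L''(\lambda)}}\Big(e^{-(u-L'(\lambda))^2/(2L''(\lambda))}+O(\ell^{-1/2})\Big).
\end{equation}

Let $J=[L'(-\lambda_0),L'(\lambda_0)]$. For $u\in J$, choose $\lambda$ with $L'(\lambda)=u$. Since $e^{\lambda_0}<2$, for large $\ell$ we obtain
\[
\Pi(u)>0,\qquad\Pi(u+\sigma)\le2\Pi(u)\quad\text{for }|\sigma|\le1.
\]
For $\lambda=\pm\lambda_0$, convexity gives $L(\lambda)-\lambda L'(\lambda)\le-c\ell$. So if $u\notin J$, or if $u$ is within distance $2$ of $\partial J$, then (\ref{llt}) gives
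\[
|\Pi(u)|\le Ce^{-c\ell-\lambda_0\operatorname{dist}(u,\partial J)}.
\]
In particular $\int_J\Pi=1+O(e^{-c\ell})$. The density $\Gamma=\Pi\mathbf 1_J/\int_J\Pi$ has the required properties when $\gamma$ is small.
\end{proof}

\section{Convolutions with slowly varying functions}\label{scone}

\subsection{Two classes of functions}

Set $C_1=10(1+2C_0/\theta)$, $a_0=1/(4\log C_1)$ and $\alpha=\min(1/4,a_0\gamma/2)$. For $\kappa>0$, define
\[
\Psi(G):=\kappa G\Big(1+\frac1{1+G^\alpha}\Big),\qquad G\ge0.
\]
We have $\kappa\le\Psi'\le2\kappa$ and
\[
\Psi''(G)=-\kappa\alpha G^{\alpha-1}\frac{1+\alpha+(1-\alpha)G^\alpha}{(1+G^\alpha)^3}.
\]
Thus $\Psi$ is concave, and for $0<G\le4$ and $Y\ge0$,
\begin{equation}\label{conc}
\Psi(Y)\le\Psi(G)+\Psi'(G)(Y-G)-c\kappa G^{\alpha-1}(G-Y)_+^2.
\end{equation}

Let $\cC$ be the set of measurable $g:\R\to(0,\infty)$ such that, for every $t$,
\begin{equation}\label{cone}
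g(t+\sigma)\le g(t)+\Psi(g(t))\qquad\text{for all }|\sigma|\le1.
\end{equation}
We take $\sqrt\kappa\le\min(\gamma,\theta)/16$. Iterating (\ref{cone}) in both directions shows that, for $g\in\cC$,
\begin{equation}\label{slow}
g(t')\le e^{2\kappa(1+|t-t'|)}g(t),\qquad\Big|\frac{g(t')}{g(t)}-1\Big|\le C\kappa e^{\theta|t-t'|/8}.
\end{equation}
Suppose that $T$ is admissible and that
\begin{equation}\label{close}
|\cK(t,u)-T(t-u)|\le\kappa e^{-\theta(t-u)}\mathbf 1_{u\le t}.
\end{equation}
Then (\ref{slow}) gives, for $\kappa$ small,
\begin{equation}\label{onestep}
|\cK g-g|\le C\kappa g\le\tfrac14\sqrt\kappa\,g\qquad(g\in\cC).
\end{equation}
We fix $\kappa$ so that this holds, and so that Lemma \ref{chi} below holds.

A function $\omega\ge0$ is called \emph{flat} if $\omega(t+\sigma)\le e^{\kappa_1}\omega(t)$ for all $t$ and $|\sigma|\le1$. The constant $\kappa_1\le\kappa/4$ is fixed by the next lemma. Positive flat functions belong to $\cC$.

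\begin{lemma}\label{flat}
For $\kappa_1$ small the following holds. If $\omega$ is flat and $\Pi$ is a convolution of any number of admissible kernels, then $W=\Pi*\omega$ satisfies $W\ge0$ and $W(t+\sigma)\le(1+\kappa/2)W(t)$ for $|\sigma|\le1$.
\end{lemma}

\begin{proof}
Let $\ell$ be the number of factors. If $\ell\ge\ell_*$, then $\Gamma*\omega$ is flat and is at least $e^{-\kappa_1(1+C\ell)}\omega$. Proposition \ref{kernel} gives $W=(1+O(e^{-\gamma\ell/2}))\,\Gamma*\omega$ for small $\kappa_1$. This proves the claim for $\ell\ge\ell_1$, where $\ell_1$ depends on $\kappa$ but not on $\kappa_1$. For $\ell<\ell_1$ we have $W=(1+O(C^{\ell_1}\kappa_1))\,\omega$, and we decrease $\kappa_1$.
\end{proof}

\subsection{Propagation of slow variation}

\begin{lemma}\label{key}
There is $\eta>0$ with the following property. Let $g_0$ be flat, let $g_0,\dots,g_{n-1}\in\cC$, and suppose that
\[
g_k=T_k*g_{k-1}+\omega_k+e_k\qquad(1\le k\le n),
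\]
with $T_k$ admissible and $\omega_k$ flat. Let $t$ be a point where $G:=g_n(t)\in(0,3]$. Assume that, for all $k\le n$ and $t'\in\R$,
\begin{equation}\label{keyhyp}
g_k(t)\le e^{\sqrt\kappa(n-k)}G,\qquad|e_k(t')|\le\eta\,G^{3/2}e^{n-k}e^{\theta|t-t'|/2}.
\end{equation}
Then $g_n$ satisfies (\ref{cone}) at $t$.
\end{lemma}

\begin{proof}
Let $\ell=\ell_0+\lceil a_0\log(3/G)\rceil$, with $\ell_0\ge\ell_*$ a large integer. We write $\mathrm{err}$ for any quantity bounded by $\varsigma G^{1+\alpha}$, where $\varsigma$ can be made arbitrarily small by choosing first $\ell_0$ large and then $\eta$ small. These choices do not depend on $n$, $t$ or $G$.

\step1{The Duhamel formula over $\ell$ vehicles.}
Iterating the equation gives
\[
g_n=\Pi*g_{n-\ell}+W+R,\qquad\Pi=T_n*\dots*T_{n-\ell+1}.
\]
Here $W$ collects the contributions of the $\omega_k$, and $R$ those of the $e_k$. If $n\le\ell$, we stop at $g_0$ and include its contribution in $W$; the first term is then absent. Put $G_2=W(t)$ and fix $|\sigma|\le1$. By Lemma \ref{flat},
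\begin{equation}\label{W}
G_2\ge0,\qquad W(t+\sigma)\le(1+\kappa/2)G_2.
\end{equation}

Each convolution multiplies a bound with weight $e^{\theta|t-t'|/2}$ by at most $2C_0/\theta$. Hence, on $[t-1,t+1]$,
\[
|R|\le\eta C_1^\ell G^{3/2}\le3^{1/4}\eta\,C_1^{\ell_0+1}G^{5/4}=\mathrm{err}.
\]
Let $Y(u)=g_{n-\ell}(t-u)$, with $Y=0$ if $n\le\ell$. By (\ref{keyhyp}) and (\ref{slow}), $Y(u)\le CGe^{\sqrt\kappa\ell+2\kappa|u|}$. When integrated against $Y$ or $Y(\cdot-\sigma)$, the two error terms of Proposition \ref{kernel} therefore give at most
\[
CGe^{-\gamma\ell/2}\le Ce^{-\gamma\ell_0/2}G^{1+\alpha}=\mathrm{err}.
\]
Set $G_1=\int\Gamma Y$ and $\Delta=\int\Gamma(u)Y(u-\sigma)\,du-G_1$. We have shown that
\begin{equation}\label{split}
G=G_1+G_2+\mathrm{err},\qquad g_n(t+\sigma)\le G+\Delta+\tfrac\kappa2G_2+\mathrm{err}.
\end{equation}
In particular, $G/2\le G_1+G_2\le4$.

\step2{The gain from concavity.}
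We claim that
\begin{equation}\label{gain}
\Delta\le\Psi(G_1)-c\kappa^3G_1^{1+\alpha}+\mathrm{err}.
\end{equation}
We may assume $G_1>0$. Let $D=\int\Gamma\,(Y-G_1)_+=\int\Gamma\,(G_1-Y)_+$.

If $D\le\kappa G_1/4$, we move the shift onto the kernel. Proposition \ref{kernel} gives
\[
\Delta=\int\Gamma(u+\sigma)(Y(u)-G_1)\,du\le2D+\mathrm{err}\le\Psi(G_1)-\tfrac\kappa2G_1+\mathrm{err},
\]
which implies (\ref{gain}).

If $D>\kappa G_1/4$, we use $g_{n-\ell}\in\cC$, then (\ref{conc}) and Cauchy-Schwarz:
\[
\Delta\le\int\Gamma\,\Psi(Y)\le\Psi(G_1)-c\kappa G_1^{\alpha-1}D^2.
\]
This gives (\ref{gain}) again.

\step3{Conclusion.}
Since $\kappa\le\Psi'\le2\kappa$, we have $\Psi(G_1)+\kappa G_2\le\Psi(G_1+G_2)=\Psi(G)+\mathrm{err}$. By (\ref{split}) and (\ref{gain}),
\[
g_n(t+\sigma)\le G+\Psi(G)-c\kappa^3G_1^{1+\alpha}-\tfrac\kappa2G_2+\mathrm{err}.
\]
One of $G_1,G_2$ is at least $G/4$. The negative terms thus contribute at most $-c'\kappa^3G^{1+\alpha}$, which absorbs $\mathrm{err}$.
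\end{proof}

We record the case of a quadratic error.

\begin{lemma}\label{keyq}
There is $\eta'>0$ with the following property. Let $g_0$ be flat, let $g_0,\dots,g_{n-1}\in\cC$, and suppose that
\[
|g_k-T_k*g_{k-1}|\le\eta'\min(g_{k-1},g_{k-1}^2)\qquad(1\le k\le n),
\]
with $T_k$ admissible. Then $e^{-\sqrt\kappa}g_{n-1}\le g_n\le e^{\sqrt\kappa}g_{n-1}$, and $g_n$ satisfies (\ref{cone}) wherever $g_n\le3$.
\end{lemma}

\begin{proof}
For $\eta'\le\sqrt\kappa/4$, the two-sided bound holds at every index by (\ref{onestep}). This gives the first condition in (\ref{keyhyp}). With (\ref{slow}), it also gives $|e_k(t')|\le C\eta'G^2e^{2\sqrt\kappa(n-k)+4\kappa|t-t'|}$. So Lemma \ref{key} applies with $\omega_k=0$ when $\eta'$ is small.
\end{proof}

\subsection{A weighted $L^2$ inequality}

For positive kernels, the next inequality is the classical contraction of the $\chi^2$ divergence. It survives for our signed kernels because the weight varies slowly.

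\begin{lemma}\label{chi}
For $\kappa$ small the following holds. If $\cK$ satisfies (\ref{close}) and $\int\cK(t,u)\,dt=1$, and if $g\in\cC$, then
\[
\int_\R\frac{(\cK p)^2}{\cK g}\le\int_\R\frac{p^2}g.
\]
\end{lemma}

\begin{proof}
By (\ref{slow}) and (\ref{onestep}), both sides are continuous on $L^2(dt/g)$. We may thus assume that $r=p/g$ is bounded with compact support. Since $\int\cK(gr^2)=\int gr^2$,
\[
I:=\int\frac{p^2}g-\int\frac{(\cK p)^2}{\cK g}=\frac12\iint\Omega(y,z)\,(r(y)-r(z))^2\,dy\,dz,
\]
where $\Omega(y,z)=g(y)g(z)\int\cK(t,y)\cK(t,z)/\cK g(t)\,dt$. Let $\Omega_0(u)=\int T(t)T(t+u)\,dt$. By (\ref{slow})--(\ref{onestep}),
\[
\Omega(y,z)=g(y)\big(\Omega_0(y-z)+O(\kappa e^{-\theta|y-z|/2})\big).
\]

Put $\bar r=(e^{-t}\mathbf 1_{t>0})*r$ and $b=r-\bar r=\bar r'$. Then
\[
r(y)-r(z)=\mathsf db(y,z):=b(y)-b(z)+\int_z^yb.
\]
With $f=\sqrt g\,b\in L^2$, (\ref{slow}) gives
\[
\big|\sqrt{g(y)}\,\mathsf db(y,z)-\mathsf df(y,z)\big|\le C\kappa e^{\theta|y-z|/8}\Big(|f(z)|+\Big|\int_z^y|f|\Big|\Big).
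\]
It follows that $I=\frac12\iint\Omega_0(y-z)(\mathsf df)^2+O(\kappa)\|f\|_{L^2}^2$. The Fourier transform of $y\mapsto\mathsf df(y,y-u)$ is $(1-e^{-i\xi u})(1+\frac1{i\xi})\hat f$. By Plancherel and (\ref{adm}),
\[
\frac12\iint\Omega_0(y-z)(\mathsf df)^2=\frac1{2\pi}\int(1-|\hat T|^2)\frac{1+\xi^2}{\xi^2}|\hat f|^2\,d\xi\ge\nu\|f\|_{L^2}^2.
\]
Thus $I\ge(\nu-C\kappa)\|f\|^2_{L^2}\ge0$.
\end{proof}

From now on $\kappa,\kappa_1,\eta,\eta'$ are fixed, and constants may depend on them.

\section{Proof of the nonlinear stability (Theorem \ref{thmA})}\label{sA}

\subsection{Proof of Theorem \ref{thmA}}

\begin{proof}
We may assume $\eps>0$. Let $M=K_1\eps\le\delta_1$, with $K_1$ a large constant. Extend every $v_n$ by $\bar v$ for $t<-\tau$, and define
\[
g_n^\pm:=1\pm\frac{v_n-\bar v}M.
\]
We prove by induction that $g_n^\pm\in\cC$ for both signs. Since $g_n^++g_n^-=2$, this implies $0<g_n^\pm<2$, that is $|v_n-\bar v|<M$. For $K_1$ large, $g_0^\pm=1+O(1/K_1)$ is positive and flat.

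\step1{The equation on $g_k^\pm$.}
Suppose that the claim holds up to $n-1$, and let $1\le k\le n$. The input $v_{k-1}$ is within $M$ of $\bar v$, so $z_k$ is global. Moreover,
\begin{equation}\label{layer}
|v_k-\mathcal T_k(v_{k-1})|\le C\eps e^{-\theta|t|},
\end{equation}
with $C$ independent of $K_1$. Indeed, both outputs equal $\bar v$ for $t<-\tau$. On $[-\tau,0]$, both the true solution and the response are within $C\eps$ of the equilibrium. For $t\ge0$ they solve the same equation with the same input, and Lemma \ref{linlem}(i) applies.

Fix a sign, write $g_k=g_k^\pm$, and let $w=\bar v\mp M$, so that $v_k-w=\pm Mg_k$. Lemma \ref{quad} and (\ref{layer}) give
\[
|g_k-T_k^w*g_{k-1}|\le CM\,\E(g_{k-1}^2)+CK_1^{-1}e^{-\theta|t|}.
\]

\step2{Closing the induction.}
By (\ref{slow}), $\E(g_{k-1}^2)\le Cg_{k-1}^2$. Since $g_{k-1}=1$ for $t<-\tau$, (\ref{slow}) also gives $g_{k-1}(t)\ge ce^{-2\kappa|t|}$, and so $e^{-\theta|t|}\le Cg_{k-1}^2$. Recalling that $g_{k-1}<2$, we obtain
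\[
|g_k-T_k^w*g_{k-1}|\le C(M+K_1^{-1})\min(g_{k-1},g_{k-1}^2).
\]
Choose $K_1$ large and then $\eps_0$ small, so that the prefactor is at most $\eta'$. By Lemma \ref{keyq}, $0<g_n\le2e^{\sqrt\kappa}\le3$ and $g_n\in\cC$. This closes the induction. The bound on $z_n$ follows from Lemma \ref{linlem}(i).

\step3{Lines without leader.}
For data indexed by $\mathbb Z$, make the vehicle $-L$ a leader with speed $\bar v$ for $t>0$. The resulting solutions satisfy (\ref{unif}) uniformly in $L$, and their states are uniformly Lipschitz for $t\ge0$. A diagonal subsequence converges to a solution on $\mathbb Z$. It is unique among solutions staying in the balls of (H1), by Gronwall's lemma in $\ell^\infty$. Periodic data give periodic solutions, which covers the ring.
\end{proof}

\subsection{Proof of Corollary \ref{ring}}

\begin{proof}
The speeds are Lipschitz for $t\ge\tau$. Let $J=[2\tau,t_1]$. We denote by $O(1)$ quantities bounded independently of $t_1$. Fix $n$, and put $q=\dot v_{n-1}\mathbf 1_J$, $Q=Q_n^{\bar v}$ and $R(u)=-\mathbf 1_{u>0}\int_u^\infty Q$.

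On $J$, the solution is within $Ce^{-\theta t}$ of the response to $v_{n-1}|_J$, extended by constants. Apply Lemma \ref{quad} at time $t$ with $w=v_{n-1}(t)$. For this extended input, $\E|v_{n-1}-w|(t)\le C\E|q|(t)$. Using also (\ref{unif}) and (\ref{Kdiff}), we find on $J$
\begin{equation}\label{ringeq}
\dot s_n\simeq Q*q,\qquad s_n-S_n(v_{n-1})\simeq R*q,\qquad\dot v_n\simeq T_n*q,
\end{equation}
where $\simeq$ means equality up to $O(\eps\E|q|+e^{-\theta t})$. The third relation comes from differentiating (\ref{main}) and using Lemma \ref{linlem}.

Since $v_n=v_{n-1}-\dot s_n$, and since $qS_n(v_{n-1})$ is an exact derivative on $J$, an integration by parts gives
\[
\int_J(v_n^2-v_{n-1}^2)=\int_J\dot s_n^2+2\int_Jq\,(s_n-S_n(v_{n-1}))+O(1).
\]
We have $\hat Q=(1-\hat T_n)/(i\xi)$ and $\hat R=(\hat Q-\hat Q(0))/(i\xi)$. As $T_n$ has bounded variation,
\[
|\hat Q|^2+2\operatorname{Re}\hat R=\frac{|\hat T_n|^2-1}{\xi^2}\le-\frac\nu{1+\xi^2}\le-c|\hat T_n|^2.
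\]
Plancherel and (\ref{ringeq}) yield
\[
\int_J(v_n^2-v_{n-1}^2)\le-c\int_J\dot v_n^2+C\eps\int_J\dot v_{n-1}^2+O(1),
\]
with $c,C$ independent of $N$. The left sides sum to zero around the ring. For $C\eps_0<c$ we deduce that $\dot v_n\in L^2(2\tau,\infty)$ for all $n$.

By Lemma \ref{quad}, $z_n-Z_n(v_{n-1})\to0$ and $v_n-v_{n-1}\to0$. The sum $\sum_ns_n$ is constant in time and $\sum_nS_n$ is strictly increasing. Hence all speeds converge to the same limit.
\end{proof}

\subsection{Proof of Proposition \ref{sharp}}

\begin{proof}
Sufficiency follows from (\ref{symbols}) and Theorem \ref{thmA}. Conversely, suppose that (\ref{unif}) holds. Take equilibrium histories and $v_0=\bar v+\eps\psi$, where $|\psi|\le1$ is supported in $t>0$. Lemma \ref{quad} does not use (H3), and gives $v_n-\bar v=\eps T^{*n}*\psi+O_n(\eps^2)$. Therefore $\|T^{*n}\|_{L^1}\le K$ for all $n$, and so $|\hat T|\le1$. By (\ref{symbols}), this excludes $a<2V'$ and $\tau V'>1/2$.

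At the thresholds, the obstruction is the dispersive one found in \cite{Thomee}. With $z=i\xi/V'$, the function $1/\hat T$ equals $1+z+z^2/2$ for (OV) and $1+ze^{z/2}$ for (N). In both cases $\log\hat T=-i\xi/V'+i\beta\xi^3+O(\xi^4)$, with $\beta$ real and nonzero. Thus
\[
e^{in^{2/3}\xi/V'}\,\hat T(n^{-1/3}\xi)^n\longrightarrow e^{i\beta\xi^3}.
\]
The left sides are Fourier transforms of measures of norm at most $K$. So the limit is the Fourier transform of a finite measure. This is impossible, because it is not uniformly continuous.
\end{proof}

\section{Proof of the total variation bound (Theorem \ref{thmB})}\label{sB}

\begin{proof}
We may assume $\cV>0$. We construct a positive weight of mass $O(\cV)$, and control the acceleration in $L^2$ relative to this weight.

\step1{The equation on the acceleration.}
Extend $z_n$ and $v_n$ continuously by constants for $t<-\tau$, and put $p_n=\dot v_n$. For $t\in\R$, let $\mathsf c_n(t)$ be the derivative of $(F_n,H_n)$ at $([z_n](t),[v_{n-1}](t))$, and let $\cK_n$ be its kernel. By Theorem \ref{thmA} and (\ref{Kdiff}), $\mathsf c_n$ is allowed and $\cK_n$ satisfies (\ref{close}) for small $\eps_0$.

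For $t>0$, the function $\dot z_n$ solves (\ref{lin}) with input $p_{n-1}$ and output $p_n$. Compare it with the bounded solution on $\R$ that has the same input. For $n\ge2$, Lemma \ref{linlem} gives
\begin{equation}\label{peq}
p_n=\cK_np_{n-1}+f_n,\qquad|f_n|\le C(b_n+b_{n-1})e^{-\theta|t|},\qquad|\dot z_n|\le C\E|p_{n-1}|+C(b_n+b_{n-1})e^{-\theta|t|}.
\end{equation}
For $n=1$ it gives $|p_1|+|\dot z_1|\le C\E|p_0|+C\cV e^{-\theta|t|}$.

\step2{The weight.}
Let $\omega(t)=e^{-\kappa_1|t|}$ and $\omega_n=(b_n+b_{n-1})\omega$. Define
\[
g_1=\omega*|p_0|+\cV\omega,\qquad g_n=\cK_ng_{n-1}+\omega_n\quad(n\ge2).
\]
The function $g_1$ is positive and flat, and $|p_1|\le Cg_1$. We show by induction that $g_n\in\cC$.

Suppose that $g_1,\dots,g_{n-1}\in\cC$. By (\ref{onestep}), for $2\le k\le n$,
\begin{equation}\label{gstep}
e^{-\sqrt\kappa}g_{k-1}+\omega_k\le g_k\le2g_{k-1}+\omega_k.
\end{equation}
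We have $(x+x')^2/(y+y')\le x^2/y+x'^2/y'$ for $y,y'>0$. With Lemma \ref{chi} and (\ref{peq}), this gives
\[
\int\frac{p_k^2}{g_k}\le\int\frac{p_{k-1}^2}{g_{k-1}}+C(b_k+b_{k-1}).
\]
Also, $\cK_k$ preserves integrals. Hence, for $k\le n$,
\begin{equation}\label{mass}
\int g_k+\int\frac{p_k^2}{g_k}\le C\cV.
\end{equation}
By (\ref{slow}), $\sup g_{n-1}\le2\int g_{n-1}$. So (\ref{gstep}) gives $0<g_n\le C\cV\le3$.

\step3{Freezing the coefficients.}
Fix $t$ and put $G=g_n(t)$. The first condition in (\ref{keyhyp}) follows from (\ref{gstep}). For $2\le k\le n$, let $\widetilde T_k$ be the admissible kernel of the constant coefficients $\mathsf c_k(t)$. Then
\[
g_k=\widetilde T_k*g_{k-1}+\omega_k+e_k,\qquad e_k=\cK_kg_{k-1}-\widetilde T_k*g_{k-1}.
\]
By Cauchy-Schwarz, (\ref{mass}) and (\ref{slow}),
\[
\int_u^{u+1}|p_{k-1}|+\E|p_{k-1}|(u)\le C(\cV g_{k-1}(u))^{1/2}.
\]
Moreover $\omega_k(t)\le\min(\cV,g_k(t))\le(\cV g_k(t))^{1/2}$, and $\omega_k$ is flat. Integrating the bounds on $p_{k-1}$ and $\dot z_k$, and using (H1), we obtain
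\[
|\mathsf c_k(u)-\mathsf c_k(t)|\le C(\cV G)^{1/2}e^{\sqrt\kappa(n-k)}e^{\theta|u-t|/4}.
\]
Then (\ref{Kdiff}) and (\ref{slow}) give
\[
|e_k(t')|\le C\cV^{1/2}G^{3/2}e^{n-k}e^{\theta|t-t'|/2}.
\]
For $C\cV^{1/2}\le\eta$, Lemma \ref{key} applies with the indices shifted by one. As $t$ is arbitrary, $g_n\in\cC$.

\step4{Conclusion.}
Now (\ref{mass}) holds for all $k$, and Cauchy-Schwarz gives $\int|p_k|\le C\cV$. The bound on $\dot z_k$ follows from step 1.
\end{proof}

\section{Proof of the macroscopic limit (Theorem \ref{thmC})}\label{sC}

\subsection{Comparison with uniform flows}

The order between two solutions need not be preserved. However, a solution can cross a uniform flow only by a bounded distance, whatever the number of vehicles.

\begin{lemma}\label{compare}
There are $\Lambda,C>0$ such that, for $\eps\le\eps_0$, $|w-\bar v|\le K\eps$, integers $m\ge0$ and $L\ge1$, and $t\ge\Lambda L$,
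\[
x_{m+L}(t)+\sum_{k=m+1}^{m+L}S_k(w)\le\max_{t-\Lambda L\le t'\le t}\big(x_m(t')+w(t-t')\big)+C\eps.
\]
The reverse inequality holds with the minimum and $-C\eps$.
\end{lemma}

\begin{proof}
We may assume $\eps>0$. We prove the upper bound; changing the sign of $u_k$ below gives the lower one.

\step1{Localisation in time.}
Let $t_1=t-\Lambda L$. Let $\tilde x_m$ equal $x_m$ on $[t_1,t]$ and have speed $w$ elsewhere. For $k>m$, let $\tilde z_k$ be the response to $\tilde v_{k-1}$, and set $\tilde x_k=\tilde x_{k-1}-\tilde s_k$. This line is at equilibrium before $t_1$. By Theorem \ref{thmA}, it stays within $C\eps$ of the constant solution.

Lemma \ref{linlem}(i) and an induction on $j$ give
\[
|z_{m+j}-\tilde z_{m+j}|(t')+|v_{m+j}-\tilde v_{m+j}|(t')\le C^j\eps e^{-\theta(t'-t_1)/2}\qquad(t_1\le t'\le t).
\]
Summing the spacings, we get $|x_{m+L}(t)-\tilde x_{m+L}(t)|\le\eps$ when $\Lambda$ is large. It remains to prove the bound for $\tilde x$.

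\step2{The distance to the uniform flow.}
Define
\[
u_k(t')=\tilde x_k(t')+w(t-t')+\sum_{i=m+1}^kS_i(w),\qquad g_k=1+\frac{\max_\R u_m-u_k}M,
\]
where $M=K_2\eps$. As $u_m$ is constant on each side of $[t_1,t]$, its maximum is the one in the statement. For $K_2$ large, $|\dot g_k|\le C/K_2\le\kappa_1$ for all $k$. Since $g_m\ge1$, it is flat.

We have $u_k=u_{k-1}-(\tilde s_k-S_k(w))$ and $\dot u_k=\tilde v_k-w$. Lemma \ref{quad} and (\ref{Q}) therefore give
\begin{equation}\label{geq}
|g_k-T_k^w*g_{k-1}|+|\dot g_k-(dT_k^w)*g_{k-1}|\le CM\,\E(\dot g_{k-1}^2).
\end{equation}
We prove by induction that $g_k\in\cC$ and $|\dot g_k|\le C_2g_k$, for a fixed large $C_2$. This is true for $k=m$.

If it holds up to $k-1$, the right side of (\ref{geq}) is at most
\[
CM\min(1,C_2^2g_{k-1}^2)\le\eta'\min(g_{k-1},g_{k-1}^2),
\]
provided that $\eps_0$ is small in terms of $C_2$ and $K_2$. By Lemma \ref{keyq}, $g_k\ge e^{-\sqrt\kappa}g_{k-1}>0$, and (\ref{cone}) holds wherever $g_k\le3$. Where $g_k>3$, it holds because $|\dot g_k|\le\kappa\le\Psi(g_k)$. So $g_k\in\cC$. Finally, Lemma \ref{linlem}(iii), (\ref{slow}) and (\ref{geq}) give $|\dot g_k|\le Cg_{k-1}$ with $C$ independent of $C_2$. This closes the induction when $C_2\ge2C$.

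The inequality $g_{m+L}(t)>0$ is the desired bound.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}

We use the following standard facts on (\ref{HJ}), see \cite{CL,CIL}. Lipschitz boundary data on the quadrant determine a unique Lipschitz viscosity solution. Its Lipschitz constant is controlled by that of the data, because $S$ is increasing and bi-Lipschitz. For extrema relative to a strip $\{y\le y_0\}$, the viscosity inequalities remain valid on $y=y_0$.

\begin{proof}[Proof of (i)]
By Theorem \ref{thmA}, the speeds and spacings are bounded. So every subsequence of $(X^N)$ has a further subsequence converging locally uniformly to a Lipschitz function $X$. This function takes the prescribed boundary values and satisfies $|\partial_tX-\bar v|\le K\eps_0$.

Let $y,t>0$ and $|w-\bar v|\le K\eps_0$, and let $h>0$ be small. Apply Lemma \ref{compare} at time $Nt$, with $\eps$ replaced by its upper bound $\eps_0$, with $L=\lfloor hN\rfloor$ and with $m=\lfloor Ny\rfloor-L$. Dividing by $N$ and using (\ref{mean}), we obtain
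\[
X(y,t)+hS(w)\le\max_{t-\Lambda h\le t'\le t}\big(X(y-h,t')+w(t-t')\big).
\]
Suppose that a smooth $\varphi$ touches $X$ from above at $(y,t)$. Then $w=\partial_t\varphi(y,t)$ is an allowed value, and the right side is at most $X(y,t)-h\,\partial_y\varphi(y,t)+O(h^2)$. Hence $\partial_y\varphi+S(\partial_t\varphi)\le0$ at that point. The reverse inequality in Lemma \ref{compare} shows in the same way that $X$ is a supersolution. By uniqueness, the whole sequence converges.
\end{proof}

\begin{proof}[Proof of (ii)]
We double the variables, following Crandall and Lions. Fix $N\ge1$, $L=\lceil N^{1/3}\rceil$ and $0<\beta\le1/L$. For integers $0\le n\le N$, reals $0\le y\le N$ and $t,t'\ge0$, set
\[
\Phi=x_n(t)-X(y,t')-\frac{(n-y)^2+(t-t')^2}{2L^2}-\frac{C_3}Ly-\beta t'.
\]
Since $x_n(t)-X(y,t')\le CN+C|t-t'|$, the maximum is attained. At a maximum point, the Lipschitz bound on $X$ gives $|n-y|+|t-t'|\le C_4L^2$, where $C_4$ depends on $C_3$.

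Suppose that $\min(n,t)>(C_4+\Lambda+1)L^2$ at this point. Then $y,t'>0$. Put $b=(n-y)/L^2$ and $w=(t-t')/L^2$. Maximality in $t$ gives $|w-\bar v|\le K\eps$. The supersolution inequality for $X$ gives
\begin{equation}\label{super}
b-C_3/L+S(w-\beta)\ge0.
\end{equation}
Maximality in $(n,t)$ gives, for $u\in[t-\Lambda L,t]$,
\[
x_{n-L}(u)\le x_n(t)-bL+w(u-t)+(1+\Lambda^2)/2.
\]
By Lemma \ref{compare}, $b+S(w)\le C/L$ with $C$ independent of $C_3$. Since $S$ is increasing, this contradicts (\ref{super}) when $C_3>C$.

Therefore $\min(n,t)\le CL^2$. As $x$ and $X$ are Lipschitz and agree on the boundary, $\max\Phi\le CL^2$. Evaluating at $n=y=N$ and $t'=t$, and letting $\beta\to0$, we get
\[
x_N(t)-X(N,t)\le CL^2+C_3N/L\le CN^{2/3}.
\]
The lower bound is obtained by reversing the signs.
\end{proof}

\end{document}
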